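\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\PA}{P_{\rm AdS}}
\newcommand{\PC}{P_{\rm C}}
\newcommand{\PL}{P_{\rm L}}
\newcommand{\PH}{P_{\rm H}}

\begin{document}

\begin{center}
{\Large \bf Supersymmetric flows from AdS$_5\times$S$^5$ to hyperscaling violating Lifshitz space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We construct a one parameter family of supersymmetric type IIB solutions which interpolate between AdS$_5\times$S$^5$ in the UV and an isotropic hyperscaling violating Lifshitz space-time with three spatial dimensions in the IR. The exponents are $z=(2+\sqrt{34})/5$ and $\theta=-2z$, so that $z>1$ and $\theta<d-1$. Only the metric and the five-form are excited, and the whole interpolation takes place in one duality frame. The solutions obey first order equations, and we prove analytically that they connect the two regions. On the boundary they describe ${\cal N}=4$ super Yang-Mills theory deformed by a constant R-symmetry gauge field and a scalar mass term, which together preserve two supercharges. The parameter of the family is the expectation value of a dimension two operator, and every non-zero value occurs. For small values the flow passes through an intermediate Lifshitz regime, and we also obtain a solution which runs from this Lifshitz geometry to the hyperscaling violating one.
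\end{abstract}

\newpage

\noindent{\it 1. Introduction} : Gauge/gravity duality \cite{Maldacena} turns questions about the low energy behavior of a strongly coupled theory into questions about the interior of a classical geometry. For non-relativistic critical systems in $d$ spatial dimensions the relevant geometries are
\be\label{hv}
ds^2=\zeta^{2\theta/d}\left(-\frac{dt^2}{\zeta^{2z}}+\frac{d\vec x^{\,2}+d\zeta^2}{\zeta^2}\right),
\ee
where $z$ is the dynamical exponent and $\theta$ is the hyperscaling violation exponent \cite{KLM,CGKKM,HSS,Dong}. The null energy condition requires $(d-\theta)(dz-d-\theta)\geq0$ and $(z-1)(d+z-\theta)\geq0$. The entropy scales as $T^{(d-\theta)/z}$, so for $z>0$ a positive specific heat requires $\theta<d$ \cite{Dong}. A metric of this kind holds only over a range of scales. To identify its dual theory one would like to obtain it as the IR end ($\zeta\to\infty$) of a string solution whose UV end is AdS$_5\times$S$^5$.

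Dey and Roy \cite{DeyRoy} gave two such interpolations with $d=3$. The first is a flow of ${\cal N}=4$ super Yang-Mills theory, but it is not supersymmetric and has $z\leq1$, $\theta\geq d$. The second is supersymmetric and has $z=3$, $\theta=2$. However, it is a type IIA solution in which AdS$_5$ appears only after a T-duality, and its interpretation as a boundary flow was left open. It is natural to ask for one solution which has supersymmetry, $\theta<d$ and a boundary interpretation.

Other known constructions have some of these properties. The flows of \cite{ALT,BGR} are anisotropic or compactify part of space, and the geometries of \cite{DG,Narayan,Singh} take the form \eqref{hv} after a circle reduction which lowers $d$. The Coulomb branch flows \cite{FGPW} have $z=1$, the charged flow of \cite{GR} has $z=\infty$, and the Lifshitz vacua of \cite{LiuLu} have $\theta=0$. The recent interpolation of \cite{Chae} has $z=1$ and belongs to a bottom-up model. Smeared string sources drive AdS$_5$ to a $z=7$ geometry. That flow is known numerically in the non-supersymmetric case \cite{Kumar}, while in the supersymmetric case the two asymptotic regions are known and the interpolation has been argued for \cite{FFK}.

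Two works are closest to ours. Fan and L\"u \cite{FanLu} supported metrics of the form \eqref{hv} by an isotropic SU(2) gauge field whose instanton density sources an electric field. We use their ansatz for the gauge fields, although the solutions they obtained could not be embedded in gauged supergravity in the way they considered. Very recently a supersymmetric Lifshitz point ($\theta=0$) of Romans' SU(2)$\times$U(1) supergravity \cite{Romans}, together with flows leaving it for AdS$_5$, was found as a limit of twisted hyperbolic black holes \cite{Hyp}. We go beyond Romans' theory by including a charged scalar $\chi$, the one used for the AdS bubbles of \cite{CLP,LLPV}, and it is this field which produces hyperscaling violation. The Lifshitz point and its flow to AdS$_5$ lie in the sector $\chi=0$. We rederive them because our proof needs them, and claim no novelty for them.

In this paper we show the following. {\it For every $w_0>0$ and $\kappa>0$ there is a solution of type IIB supergravity which preserves two real supercharges, is smooth for $0<\zeta<\infty$, and approaches AdS$_5\times$S$^5$ as $\zeta\to0$. As $\zeta\to\infty$ its five dimensional Einstein metric approaches \eqref{hv}, up to constant rescalings, with}
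\be\label{main}
d=3,\qquad z=\frac{2+\sqrt{34}}{5}\simeq1.566,\qquad \theta=-2z\simeq-3.132 .
\ee
Here $w_0$ is the strength of a relevant deformation of ${\cal N}=4$ super Yang-Mills theory and $\kappa$ is an expectation value; both are defined in \eqref{uv} below. To our knowledge the scaling geometry \eqref{main} is new, and no supersymmetric flow from AdS$_5\times$S$^5$ to an isotropic $d=3$ geometry with $1<z<\infty$ and $\theta\neq0$ has previously been shown to exist within a single duality frame.

\vspace{.5cm}

\noindent{\it 2. The interpolating solutions} : We obtain first order equations in subsection 2.1 and check their supersymmetry in 2.2. In 2.3 we find the possible UV and IR limits, and in 2.4 we prove that they are connected. The boundary theory is discussed in 2.5.

\vspace{.5cm}

\noindent{\it 2.1 First order equations from type IIB theory} : We use the S$^5$ reduction of \cite{CLPST} (see \cite{LSW,BHS} for its full consistency). It keeps the SO(6) gauge fields $A^{ij}$ and a symmetric unimodular matrix $T_{ij}$. We set the gauge coupling to one. Every solution of the five dimensional Lagrangian given in eq.(8) of \cite{CLPST} lifts to a type IIB solution with constant axion and dilaton, vanishing three-forms, and
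\begin{align}\label{uplift}
ds_{10}^2&=\Delta^{1/2}ds_5^2+\Delta^{-1/2}\,T^{-1}_{ij}D\mu^iD\mu^j,\qquad F_5=(1+\ast_{10})G_5,\nn
G_5&=-(2T_{ij}T_{jk}\mu^i\mu^k-\Delta T_{ii})\,{\rm vol}_5+T^{-1}_{ij}\ast DT_{jk}\wedge\mu^kD\mu^i\nn
&\quad-\tfrac12T^{-1}_{ik}T^{-1}_{jl}\ast F^{ij}\wedge D\mu^k\wedge D\mu^l ,
\end{align}
where $\mu^i\mu^i=1$, $\Delta=T_{ij}\mu^i\mu^j$ and $D\mu^i=d\mu^i+A^{ij}\mu^j$.

Let SU(2)$_L\times$SU(2)$_R$ act on $\mu^1,\dots,\mu^4$, and keep only the singlets of SU(2)$_L$. The remaining gauge fields are $B=A^{56}$ and the SU(2)$_R$ field ${\cal A}^I$, with field strengths $G=dB$ and ${\cal F}^I=d{\cal A}^I+\frac12\epsilon_{IJK}{\cal A}^J\wedge{\cal A}^K$. In a suitable U(1) gauge the scalars are
\be
T={\rm diag}\,(X,X,X,X,X^{-2}e^{\chi},X^{-2}e^{-\chi}),\qquad X=e^{\varphi},
\ee
and the Lagrangian becomes
\begin{align}\label{lag}
\frac{\cal L}{\sqrt{-g}}&=R-3(\partial\varphi)^2-\tfrac12(\partial\chi)^2-\tfrac18X^{-2}{\cal F}^I_{\mu\nu}{\cal F}^{I\mu\nu}-\tfrac14X^4G_{\mu\nu}G^{\mu\nu}\nn
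&\quad-2\sinh^2\!\chi\,B_\mu B^\mu-V-\tfrac1{16}\epsilon^{\mu\nu\rho\lambda\sigma}{\cal F}^I_{\mu\nu}{\cal F}^I_{\rho\lambda}B_\sigma,\nn
V&=-4X^2-8X^{-1}\cosh\chi+2X^{-4}\sinh^2\!\chi .
\end{align}
We take
\be\label{ansatz}
ds_5^2=-e^{2a}dt^2+e^{2b}d\vec x^{\,2}+dr^2,\qquad {\cal A}^I=w\,dx^I,\qquad B=\beta\,dt,
\ee
where $a,b,\varphi,\chi,w,\beta$ depend on $r$. The orientation is $\epsilon_{0r123}=1$; the opposite choice amounts to $t\to-t$. Up to the choice of radial coordinate, this is the most general configuration invariant under translations, rotations combined with SU(2)$_R$, and the reflection $(t,\mu^6)\to(-t,-\mu^6)$. We may therefore substitute it in the action, provided we keep the constraint which comes from varying $g_{rr}$.

It is convenient to define
\begin{gather}
u=we^{-b},\qquad p=\frac{e^{-b}w'}{X},\qquad E=X^2e^{-a}\beta',\qquad \sin\alpha=X^2e^{-a}\beta,\nn
Y=X^{-2}\cosh\chi,\qquad Z=2X+Y-\frac{3u^2}{2X},\qquad M=2X-2Y+\frac{3u^2}{2X},\label{defs}
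\end{gather}
where a prime is $d/dr$ and $|\alpha|<\pi/2$. The reduced Lagrangian is
\begin{align}
L&=e^{a+3b}(K-U)-\tfrac12w^3\beta',\nn
K&=6b'(a'+b')-3\varphi'^2-\tfrac12\chi'^2-\tfrac34p^2+\tfrac12E^2,\nn
U&=-4X^2-8XY+\frac{3u^4}{4X^2}+2X^{-4}\sinh^2\!\chi\cos^2\!\alpha,
\end{align}
and the constraint is $K+U=0$. We claim that all the equations of motion follow from the six real equations
\begin{subequations}\label{bps}
\begin{align}
3b'e^{i\alpha}&=Z+i\left(3u-\tfrac12E\right),\label{bpsa}\\
\left(3\varphi'-\tfrac{3i}{2}p\right)e^{i\alpha}&=-M-iE,\label{bpsb}\\
\chi'&=-2X^{-2}\sinh\chi\cos\alpha,\label{bpsc}\\
a'+\varphi'&=Y\cos\alpha.\label{bpsd}
\end{align}
\end{subequations}
Solving them for the derivatives gives, besides \eqref{bpsc},
\begin{gather}
3b'=\frac{Z}{\cos\alpha},\qquad E=6u-2Z\tan\alpha,\qquad 3a'=\Big(Z+\frac{3u^2}{X}\Big)\cos\alpha+E\sin\alpha,\nn
3\varphi'=-M\cos\alpha-E\sin\alpha,\qquad p=4u\cos\alpha-\Big(4X-\frac{u^2}{X}\Big)\sin\alpha .\label{solved}
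\end{gather}
These are the relations $\partial L/\partial\Phi'=\partial S/\partial\Phi$, with $\Phi=a,b,\varphi,\chi,w,\beta$, for the function
\be
S=2e^{a+3b}\left[Z\cos\alpha+\Big(3u-\frac{u^3}{4X^2}\Big)\sin\alpha\right],
\ee
in which $u$ and $\alpha$ depend on the fields through \eqref{defs}. By the Hamilton-Jacobi theorem it remains only to check the constraint. From \eqref{solved} and \eqref{bpsb},
\be
6b'(a'+b')=\frac43Z^2+\frac{2Zu^2}{X}+6u^2-\frac{E^2}{6},\qquad 3\varphi'^2+\frac34p^2=\frac{M^2+E^2}{3}.
\ee
The terms in $E^2$ cancel in $K$, and
\be
K+\frac12\chi'^2=\frac43Z^2+\frac{2Zu^2}{X}+6u^2-\frac{M^2}{3}=4X^2+8XY-\frac{3u^4}{4X^2}.
\ee
With \eqref{bpsc} this is $K=-U$. Hence every solution of \eqref{bps} gives a type IIB solution \eqref{uplift}, which is smooth wherever the five dimensional fields are. We also note that \eqref{bpsc} and \eqref{bpsd} have the first integral
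\be\label{kappa}
X^2e^{2a}\sinh\chi=\kappa .
\ee

\vspace{.5cm}

\noindent{\it 2.2 Supersymmetry} : We write the supersymmetry parameter of the maximal theory \cite{GRW} as a Dirac spinor $\epsilon$ in the ${\bf 4}$ of SO(6), with SO(6) gamma matrices $\Gamma_i$. Let $P$ and $Q$ be the symmetric and antisymmetric parts of $T^{-1/2}(d+A)T^{1/2}$, and let $\hat F=T^{-1/2}FT^{-1/2}$. In the sector \eqref{uplift} the Killing spinor equations are
\begin{gather}
\Big[\nabla_\mu+\tfrac14Q_\mu^{ij}\Gamma_{ij}+\tfrac1{12}T_{ii}\gamma_\mu-\tfrac1{48}(\gamma_\mu{}^{\nu\rho}-4\delta_\mu^\nu\gamma^\rho)\hat F^{ij}_{\nu\rho}\Gamma_{ij}\Big]\epsilon=0,\nn
\Big[\gamma^\mu P_{\mu\,ij}-T_{ij}+\tfrac14\gamma^{\mu\nu}\hat F^{ij}_{\mu\nu}\Big]\Gamma_j\epsilon=\Gamma_i\eta\quad\text{for some spinor }\eta.\label{kse8}
\end{gather}
These are the rules of section 2.1 of \cite{LLPV} in SO(6) notation. The second line says that the variation of the spin 1/2 fields in the ${\bf 20}$ vanishes; those in the ${\bf 4}$ do not vary in this sector. Each coupling is unique by SO(6) covariance, so the coefficients can be checked against the abelian case, eq.(2.24) of \cite{LLPV}.

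We take $\epsilon$ in the SU(2)$_R$ doublet, on which $\Gamma_{56}=-i$ and SU(2)$_R$ acts by $-\frac i2\sigma_I$. With $H=X^{-1}{\cal F}^I\sigma_I+X^2G$, and after eliminating $\eta$, \eqref{kse8} becomes
\begin{gather}
\Big[\nabla_\mu-\tfrac i2({\cal A}^I_\mu\sigma_I+\cosh\chi\,B_\mu)+\tfrac16(2X+Y)\gamma_\mu+\tfrac i{24}(\gamma_\mu\gamma^{\nu\rho}H_{\nu\rho}-6H_{\mu\nu}\gamma^\nu)\Big]\epsilon=0,\nn
\Big[6\gamma^\mu\partial_\mu\varphi-4(X-Y)-\tfrac i2\gamma^{\mu\nu}(X^{-1}{\cal F}^I_{\mu\nu}\sigma_I-2X^2G_{\mu\nu})\Big]\epsilon=0,\nn
\Big[\gamma^\mu\partial_\mu\chi+2i\sinh\chi\,\gamma^\mu B_\mu-2X^{-2}\sinh\chi\Big]\epsilon=0.\label{kse}
\end{gather}
Introduce two more sets of Pauli matrices $\rho_I$ and $\Sigma_I$, and choose $\gamma^r=\rho_1$, $\gamma^0=i\rho_2$, $\gamma^I=\rho_3\Sigma_I$ in the orthonormal frame of \eqref{ansatz}. Then $\gamma^{0r123}=i$, which together with the Chern-Simons term in \eqref{lag} agrees with the conventions of \cite{LLPV}. As for branes wrapped on three-cycles \cite{NO,CV}, we lock spin to isospin:
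\be\label{spinor}
\epsilon=e^{a/2}e^{-i\alpha\rho_3/2}\epsilon_0,\qquad \rho_1\epsilon_0=-\epsilon_0,\qquad(\Sigma_I+\sigma_I)\epsilon_0=0,
\ee
with $\epsilon_0$ constant. Acting on this spinor,
\begin{align}
\gamma^{\mu\nu}H_{\mu\nu}&=6i(p\rho_2-u^2/X)-2E\rho_3,& H_{I\nu}\gamma^\nu&=i\gamma_I(p\rho_2-2u^2/X),\nn
H_{0\nu}\gamma^\nu&=-E\gamma_0\rho_3,& H_{r\nu}\gamma^\nu&=\gamma_r(3ip\rho_2-E\rho_3).
\end{align}
The $x^I$ components of the first equation in \eqref{kse}, the two algebraic equations, and the $t$ and $r$ components then read, in this order,
\begin{align}
\big[3b'\rho_1+Z+i(3u-\tfrac12E)\rho_3\big]\epsilon&=0,\nn
\big[3\varphi'\rho_1+\tfrac32p\rho_2-M-iE\rho_3\big]\epsilon&=0,\nn
\big[\chi'\rho_1-2X^{-2}\sinh\chi\,(1+\sin\alpha\,\rho_2)\big]\epsilon&=0,\nn
\big[3a'\rho_1+3(Y\sin\alpha-\tfrac12p)\rho_2+M+3Y+iE\rho_3\big]\epsilon&=0,\nn
\big[3a'\rho_1+3(p-\alpha')\rho_2+M+3Y+iE\rho_3\big]\epsilon&=0.
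\end{align}
For real coefficients, $(c_1\rho_1+c_2\rho_2+c_0+ic_3\rho_3)\epsilon=0$ is equivalent to $(c_1-ic_2)e^{i\alpha}=c_0+ic_3$. So the first three lines are \eqref{bpsa}--\eqref{bpsc}, and the sum of the second and fourth is \eqref{bpsd}. The last line coincides with the fourth if
\be\label{alphaprime}
\alpha'=\tfrac32p-Y\sin\alpha .
\ee
This holds, because the definition of $\alpha$ gives $\alpha'\cos\alpha=E+(2\varphi'-a')\sin\alpha$, and by \eqref{bpsb} and \eqref{bpsd} the right side equals $(\frac32p-Y\sin\alpha)\cos\alpha$. The projections in \eqref{spinor} leave one complex constant. Thus every solution of \eqref{bps} preserves two real supercharges.

\vspace{.5cm}

\noindent{\it 2.3 The UV and IR limits} : We now change the radial coordinate by $d\tau=X\cos\alpha\,dr$, denote $d/d\tau$ by a dot, and use the scale invariant variables
\be
s=\frac{u^2}{4X^2},\qquad n=\frac{X\tan\alpha}{u},\qquad y=\frac YX,\qquad h=\tanh^2\!\chi .
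\ee
We abbreviate
\be
q=\frac ZX=2+y-6s,\qquad \Lambda=\frac1{\cos^2\alpha}=1+4n^2s,\qquad m=3-2n+(6n-1)s .
\ee
Equations \eqref{bps} and \eqref{alphaprime} give
\begin{gather}
\dot b=\tfrac13q\Lambda,\qquad \dot\varphi=\tfrac23q\Lambda-2(1-s+4ns),\qquad \dot a=y-\dot\varphi,\qquad \frac{\dot y}{y}=-3\dot\varphi-2hy,\nn
\frac{\dot w}{w}=4(1-n+ns),\qquad \frac{d}{d\tau}\log\tan\alpha=\Lambda\Big(\frac6n-4-q\Big),\qquad \frac{d}{d\tau}\log\sinh\chi=-2y.\label{rates}
\end{gather}
It follows that $\dot s=2s(2m-q\Lambda)$ and $\dot n=(6-4n)\Lambda-2nm$. Using $6s-2=y-q$ we then find
\be\label{mdot}
\dot m=(y-q)\dot n+2(m-3+2n)(2m-q\Lambda)=y(\dot n+2nm)-m(3\dot\varphi+2m).
\ee
The system becomes tractable if we trade $y$ for a variable $k$ defined by
\be
y=\frac{m}{n+k}.
\ee
Differentiating $n+k=m/y$ with the help of \eqref{mdot}, we arrive at
\begin{align}
\dot s&=2s\,f(s,n,k),& \dot n&=2(3-2n)(1-n)-2ns\,g(n),\nn
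\dot k&=2m\,(h-k),& \dot h&=-4y\,h(1-h),\label{system}
\end{align}
where
\be
g(n)=8n^2-6n-1,\qquad f=2m-q\Lambda,\qquad q=2-6s+\frac{m}{n+k}=\frac{3+2k-(1+6k)s}{n+k}.
\ee
We study \eqref{system} in the region
\be
{\cal D}=\{s\geq0,\ \ n_-\leq n\leq1,\ \ 0\leq k\leq1,\ \ 0\leq h\leq1\},\qquad n_-=\frac{3+\sqrt{17}}8,
\ee
where $n_-$ is the positive zero of $g$. An orbit cannot leave ${\cal D}$ as $\tau$ increases, since the faces $s=0$, $h=0$ and $h=1$ are invariant and the flow does not point outward on the others. In ${\cal D}$ we have $m\geq1$ and $y\geq1/2$. Conversely, any orbit in ${\cal D}$ with $s>0$ and $h<1$ gives a smooth solution of \eqref{bps}. One takes $\tanh\chi=\sqrt h$, $X^3=\cosh\chi/y$ and $\tan\alpha=2n\sqrt s$, integrates $\dot a$ and $\dot b$, and sets $w=2\sqrt s\,Xe^b$, $\beta=e^aX^{-2}\sin\alpha$.

Now $\dot n$ vanishes on the curve
\be
s=N(n)\equiv\frac{(3-2n)(1-n)}{n\,g(n)},\qquad n_-<n\leq1,
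\ee
and is positive below it and negative above it. On this curve $\Lambda=(2n-1)^3/g$ and $f=\Lambda(6/n-4-q)$, which factorizes as
\be\label{factor}
f(N(n),n,k)=\frac{(2n-1)^5}{n(n+k)\,g(n)^2}\,\Big[3+4n-8n^2+12k(1-n)\Big].
\ee
The bracket decreases with $n$. For $k=0$ and $k=1$ its zeros are
\be
n_0=\frac{1+\sqrt7}{4},\qquad n_1=\frac{\sqrt{34}-2}{4},\qquad n_-<n_0<n_1<1 .
\ee
A fixed point must have $h=k\in\{0,1\}$ and $s=N(n)$, with either $s=0$ or $f=0$. So there are exactly four of them in ${\cal D}$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c|c}
 & $h=k$ & $n$ & $s$ & $y$ & $z$ & $\theta$\\ \hline
$\PA$ & 0 & 1 & 0 & 1 & 1 & 0\\
$\PC$ & 1 & 1 & 0 & $1/2$ & 1 & $-2$\\
$\PL$ & 0 & $n_0$ & $z-1$ & $10z-12$ & $\sqrt7-1$ & 0\\
$\PH$ & 1 & $n_1$ & $(z-1)/7$ & $(34z-48)/7$ & $(2+\sqrt{34})/5$ & $-2z$
\end{tabular}
\end{center}

To derive the last two columns, define $\zeta$ by $d\zeta=-e^{-b}dr$, so that
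\be
ds_5^2=e^{2b}\left(-e^{2(a-b)}dt^2+d\vec x^{\,2}+d\zeta^2\right).
\ee
At a fixed point $\dot y=0$ gives $\dot\varphi=-2hy/3$. Put $\nu=\dot b+\dot\varphi$ and $z=y/\nu$. Then $\zeta\propto e^{-\nu\tau}$, and \eqref{rates} gives
\be\label{ir}
e^{b}\propto\zeta^{-1-2hz/3},\qquad e^{a-b}\propto\zeta^{1-z},\qquad X\propto\zeta^{2hz/3}.
\ee
This is the metric \eqref{hv} with $d=3$ and $\theta=-2hz$. At the two points with $s=0$ we have $\nu=q-2=y$, so $z=1$. At the other two, constancy of $s$ gives $\nu=\dot w/w=4(1-n+ns)$ and constancy of $\alpha$ gives $y=6(1-n+ns)/n$. Hence $z=3/(2n)$, as listed.

The point $\PC$ is the IR end of the SO(5) invariant Coulomb branch flow of \cite{FGPW}. The point $\PL$ is the Lifshitz solution of Romans' theory mentioned in the introduction, and $\PH$ is the geometry \eqref{main}. Since $h=1$ means $\chi=\infty$, the points $\PC$ and $\PH$ describe asymptotic forms of solutions. We show below that all four points are hyperbolic. An orbit which tends to one of them therefore does so exponentially in $\tau$, and \eqref{ir} holds along it up to corrections suppressed by powers of $\zeta$.

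Near $\PA$ the linearized equations are $\dot s=-2s$, $\dot n=2(1-n)-2s$, $\dot k=2(h-k)$ and $\dot h=-4h$. So $\PA$ attracts all nearby orbits as $\tau\to\infty$. Along such an orbit $a-\tau$, $b-\tau$, $r-\tau$ and $\log w$ have finite limits. Normalizing $t$ and $\vec x$ so that $a-r\to0$ and $b-r\to0$, we obtain AdS$_5$ of unit radius with
\be\label{uv}
w\to w_0>0,\qquad \beta\to w_0,\qquad X=1-\tfrac12w_0^2\,r\,e^{-2r}+O(e^{-2r}),\qquad e^{2r}\chi\to\kappa ,
\ee
where $\kappa$ is the constant in \eqref{kappa}. A shift of $r$, compensated by a rescaling of $t$ and $\vec x$, gives $w_0$ any positive value and leaves $\kappa/w_0^2$ unchanged. We therefore have to show that there is an orbit from $\PH$ at $\tau=-\infty$ to $\PA$ at $\tau=+\infty$ for each positive value of $\kappa/w_0^2$.

\vspace{.5cm}

\noindent{\it 2.4 Existence of the interpolation} : We need two properties of $f$ in ${\cal D}$. First, $f$ increases with $k$, because $q$ decreases with $k$. Second, $f$ is a quadratic in $s$ with positive leading coefficient, and
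\be
f(0,n,k)=4(1-n)-\frac{3-2n}{n+k}\leq4(1-n_-)-\frac12<0 .
\ee
So for given $n$ and $k$ it has exactly one positive zero in $s$, and it is negative below that zero and positive above it. For $j=0,1$ we define two regions of the $(s,n)$ plane,
\be
\Omega_j^+=\{n_j<n<1,\ 0<s<N(n)\},\qquad \Omega_j^-=\{n_-<n<n_j,\ s>N(n)\}.
\ee
We call ${\cal B}$ the set of points whose orbits tend to $\PA$, and ${\cal E}$ the set of points whose orbits reach $s>1$. Both are open in ${\cal D}$. They are disjoint, because $f(1,n,k)\geq f(1,n,0)=4-2/n>0$, so that an orbit never returns from $s>1$. The argument has five steps.

(i) {\it Trapping regions.} Suppose $k\leq j$. By \eqref{factor} and the two properties above, $f<0$ in $\Omega_j^+$ and on its boundary curve $s=N(n)$. Inside $\Omega_j^+$, therefore, $s$ decreases and $n$ increases. On the boundary curve $\frac{d}{d\tau}(s-N(n))=\dot s<0$. Hence $(s,n)$ cannot leave $\Omega_j^+$, the orbit exists for all later $\tau$, and $(s,n)$ converges. If $h<1$, then $h\to0$ because $y\geq1/2$, and then $k\to0$ because $m\geq1$. The limit is a fixed point with $n>n_j$, so
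\be\label{trap}
\begin{array}{lll}
(s,n)\in\Omega_1^+,\ \ h<1 & \Longrightarrow & \text{the orbit tends to }\PA,\\
(s,n)\in\Omega_1^+,\ \ h=k=1 & \Longrightarrow & \text{the orbit tends to }\PC,\\
(s,n)\in\Omega_0^+,\ \ h=k=0 & \Longrightarrow & \text{the orbit tends to }\PA.
\end{array}
\ee
In the invariant plane $h=k=j$ the same reasoning shows that $\Omega_j^-$ cannot be left, and that $s$ increases and $n$ decreases there. This plane has no fixed point with $n<n_j$, so these orbits belong to ${\cal E}$.

(ii) {\it Linearization.} At each fixed point the Jacobian of \eqref{system} is block triangular. The variables $k$ and $h$ contribute the eigenvalues $-2m$ and $4y(2h-1)$. At $\PC$ the $(s,n)$ block has eigenvalues $-1$ and $-2$. So $\PC$ has a one dimensional unstable manifold, which lies in the invariant set $s=0$, $n=1$ and is transverse to $h=1$.

At $\PL$ and $\PH$ we write $\dot n=2ng\,(N-s)$. The determinant of the $(s,n)$ block is then
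\be
4sng\,(N'\partial_sf+\partial_nf)=4sng\,\frac{d}{dn}f(N(n),n,j)<0,
\ee
where $N'=dN/dn$ and the sign follows from \eqref{factor}. The block thus has one negative eigenvalue and one positive eigenvalue $\lambda$. The unstable eigenvector obeys $\lambda\,\delta n=2ng\,(N'\delta n-\delta s)$, so $\delta n\neq0$ and $N'\delta n-\delta s$ has the sign of $\delta n$. In the plane $h=k=j$, one branch of the unstable curve therefore enters $\Omega_j^+$ and the other enters $\Omega_j^-$. We call them the $+$ and $-$ branches.

At $\PL$ this curve is the whole unstable manifold. By \eqref{trap} its $+$ branch ends at $\PA$, and this is the solution with $\kappa=0$. At $\PH$ there is a second positive eigenvalue, $4y$. The local unstable manifold of $\PH$ is then a two dimensional disc, transverse to $h=1$ and cut in half by the two branches. The half with $h<1$ lies in ${\cal D}$. Indeed, on it
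\be
\frac{d}{d\tau}(1-k)=-2m(1-k)+2m(1-h),
\ee
and $1-k\to0$ as $\tau\to-\infty$, which gives $1-k>0$ on integration.

(iii) {\it Orbits from $\PH$ to $\PA$.} Choose a continuous path $c(\xi)$, $0\leq\xi\leq1$, in this half disc, with $c(0)$ on the $+$ branch, $c(1)$ on the $-$ branch, and $h<1$ in between. The orbit through each $c(\xi)$ comes from $\PH$. For small $\xi>0$ we have $(s,n)\in\Omega_1^+$ and $h<1$, so $c(\xi)\in{\cal B}$ by \eqref{trap}. This already gives a one parameter family of interpolating solutions. On the other hand $c(\xi)\in{\cal E}$ for $\xi$ near 1. Let $(0,\xi_*)$ be the maximal interval on which $c(\xi)\in{\cal B}$. Then $0<\xi_*<1$, and $c(\xi_*)$ lies in neither of the open sets ${\cal B}$ and ${\cal E}$.

(iv) {\it The limiting orbit ends at $\PL$.} The orbit through $c(\xi_*)$ stays in the compact set ${\cal D}\cap\{s\leq1\}$, and $h,k\to0$ along it. Its forward limit set $\omega$ is thus a non-empty compact invariant subset of the plane $h=k=0$, disjoint from ${\cal B}$ and ${\cal E}$. In this plane a point of the curve $s=N(n)$ other than $\PL$ is either $\PA$, or flows at once into $\Omega_0^+$ or $\Omega_0^-$. By step (i) it cannot belong to $\omega$. So $\PL$ is the only possible point of $\omega$ at which $\dot n=0$.

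Suppose that $\omega$ contained any other orbit. Then $n$ would be strictly monotonic along it. Its forward and backward limit sets would be invariant subsets of $\omega$ on which $n$ takes two different constant values. But $\dot n=0$ on both, so both would equal $\PL$, a contradiction. Hence $\omega=\{\PL\}$. We have obtained a supersymmetric solution which interpolates between the Lifshitz geometry in the UV and the geometry \eqref{main} in the IR.

(v) {\it The range of $\kappa/w_0^2$.} By \eqref{uv}, $\kappa/w_0^2$ is the limit of $\sinh\chi/(4s)$ as $\tau\to\infty$. From \eqref{rates} and \eqref{system} it can be computed at any point $\tau_0$ of the orbit as
\be\label{ratio}
\frac{\kappa}{w_0^2}=\frac{1}{4s}\sqrt{\frac{h}{1-h}}\;\exp\left(-2\int_{\tau_0}^\infty(y+f)\,d\tau\right).
\ee
The integrand vanishes at $\PA$, and orbits in ${\cal B}$ approach $\PA$ exponentially, uniformly on compact sets. So the exponential factor is a continuous positive function on ${\cal B}$, and $\kappa/w_0^2$ is continuous in $\xi$ on $(0,\xi_*)$.

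We now use a standard consequence of the Hartman-Grobman theorem. If a sequence of orbits comes arbitrarily close to a hyperbolic fixed point and then leaves a fixed neighborhood of it, a subsequence accumulates on a point of the unstable manifold other than the fixed point. As $\xi\to0$ our orbits come arbitrarily close to $\PC$, by \eqref{trap}. They therefore accumulate on a point with $s=0$, $n=1$ and $0<h<1$. Such a point lies in ${\cal B}$, and \eqref{ratio} gives $\kappa/w_0^2\to\infty$. As $\xi\to\xi_*$ they come arbitrarily close to $\PL$. They cannot accumulate on its $-$ branch, which lies in the open set ${\cal E}$. So they accumulate on its $+$ branch, where $h=0$ and $s>0$, and \eqref{ratio} gives $\kappa/w_0^2\to0$. By continuity $\kappa/w_0^2$ takes every positive value. This proves the statement made in the introduction.

\vspace{.5cm}

\noindent{\it 2.5 Interpretation in the boundary theory} : Since the UV limit is AdS$_5\times$S$^5$ in the frame in which the solution is written, the standard dictionary applies to \eqref{uv}. The limits of $w$ and $\beta$ are sources for the R-symmetry currents,
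\be
{\cal A}^I=w_0\,dx^I,\qquad B=w_0\,dt .
\ee
Ordinary rotations are broken, but their combination with SU(2)$_R$ survives, which is why the geometry is isotropic. The fields $\varphi$ and $\chi$ are dual to dimension two operators in the ${\bf 20}'$. The term $re^{-2r}$ in $X$ is a source, proportional to $w_0^2$, for the traceless mass term ${\rm Tr}(2\phi_5^2+2\phi_6^2-\phi_1^2-\phi_2^2-\phi_3^2-\phi_4^2)$. There is no such term in $\chi$. So the operator ${\rm Tr}(\phi_5^2-\phi_6^2)$ is not sourced, and $\kappa$ is proportional to its expectation value. All our solutions with a given $w_0$ are thus supersymmetric states of one theory, obtained from ${\cal N}=4$ super Yang-Mills theory by relevant operators of dimensions three and two. For $\kappa\neq0$ the U(1) symmetry is spontaneously broken.

The free limit gives an independent check that a deformation of this form is supersymmetric. Give the scalars $\phi_{1,\dots,4}$ the squared mass $-w_0^2/2$ and $\phi_{5,6}$ the squared mass $w_0^2$, which is traceless as required. At momentum $\vec\ell$ the first four have
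\be
({\rm energy})^2=\big(\vec\ell-\tfrac12w_0\vec\sigma\big)^2-\tfrac12w_0^2=\big(|\vec\ell|\pm\tfrac12w_0\big)^2 .
\ee
They are degenerate with the SU(2)$_L$ doublet of fermions, which have charge $1/2$ under $B$. The field $\phi_5+i\phi_6$ has energies $(\vec\ell^{\,2}+w_0^2)^{1/2}\pm w_0$, and the gauge bosons have energy $|\vec\ell|$. These are the absolute values of the eigenvalues of $\vec\Sigma\cdot(\vec\ell-\frac12w_0\vec\sigma)+\frac12w_0$, the Hamiltonian of the SU(2)$_R$ doublet of fermions. Note also that $\phi_5+i\phi_6$ has a zero mode at $\vec\ell=0$, in agreement with $\kappa$ being a modulus.

Step (v) shows how the flow depends on this modulus. For $\kappa=0$ it ends at the Lifshitz point. At the end of our family where $\kappa\ll w_0^2$, it stays near the Lifshitz point over a long range of scales before crossing over to \eqref{main}. At the end where $\kappa\gg w_0^2$, it first follows the relativistic Coulomb branch flow to $z=1$, $\theta=-2$, and then crosses over to the same IR geometry.

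The exponents \eqref{main} satisfy both null energy inequalities strictly. The entropy exponent $(d-\theta)/z=1+\sqrt{34}/2$ is positive, and $\theta<d-1$ is the range in which entanglement obeys the area law. So the instability arguments of \cite{Dong} for $\theta>d$ do not arise. As usual for $\theta<0$ the curvature diverges as $\zeta\to\infty$, and supergravity applies only at scales above this region. The singularity satisfies Gubser's criterion \cite{Gubser} that the potential be bounded above, since $V=-X^2(4+8y-2hy^2)\to-\infty$ with $y\to(34z-48)/7\simeq0.75$. It is also of the kind produced by dimensional reduction \cite{GK}. By \eqref{ir}, the seven dimensional metric $X^2ds_5^2+X^{-3}(dv_1^2+dv_2^2)$, whose reduction on $v_1$ and $v_2$ has Einstein metric $ds_5^2$, tends up to constant rescalings to
\be
\frac{-dt^2+dv_1^2+dv_2^2}{\zeta^{2z}}+\frac{d\vec x^{\,2}+d\zeta^2}{\zeta^2}.
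\ee
This space is homogeneous and has constant curvature invariants. The relation $\theta=-2z$ counts two hidden directions which scale like time.

\vspace{.5cm}

\noindent{\it 3. Conclusion} : We have shown that type IIB supergravity has supersymmetric solutions which interpolate between AdS$_5\times$S$^5$ and an isotropic hyperscaling violating Lifshitz space-time with $d=3$, $z=(2+\sqrt{34})/5$ and $\theta=-2z$. They combine the properties which were divided between the two solutions of \cite{DeyRoy}: they are supersymmetric, they have $\theta<d$, and they are flows of ${\cal N}=4$ super Yang-Mills theory with identified sources and no T-duality. There is such a flow for every non-zero value of the condensate $\kappa$. The supersymmetric Lifshitz flow of \cite{Hyp} is the limit $\kappa=0$ of this family, and an arbitrarily small condensate changes its deep IR to \eqref{main}.

Several questions remain. The exponents are exact and the existence proof is analytic, but we do not have the radial profiles in closed form, and we have not shown that the solution is unique for given $\kappa/w_0^2$. We have not constructed the finite temperature solutions, so the entropy exponent above is the one implied by scaling. Finally, our flows do not reach the value $\theta=d-1$ associated with hidden Fermi surfaces \cite{HSS}. It would be interesting to know whether another embedding of the rotation group in SO(6) can do so.

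\end{document}
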